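# KK6 from M2 in BLG: Classification of Toroidal Backgrounds

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We determine which branes arise when the BLG action is expanded around a toroidal background, meaning one whose fluctuations have positive norm and carry lattice momenta with finite multiplicities. The 3-bracket is arbitrary: it may be nonlocal or matrix valued, and it need not obey a Leibniz rule. We prove that the theory splits into decoupled sectors. Each is the $A_4$ model, a single Nambu-Poisson M5-brane on $T^3$, or a Yang-Mills theory in which the 3-bracket of the fluctuations vanishes. Only the last kind can have more than three extra dimensions. The Kaluza-Klein monopole (KK6) therefore cannot come from a five-dimensional Nambu bracket. It arises only through the Lorentzian construction, and the fundamental identity forces its isometry direction, which is transverse to the M2-branes.

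## 1 Introduction

In the theory of Bagger, Lambert and Gustavsson (BLG) [1,2], the fields on multiple M2-branes take values in a Lie 3-algebra [3]. This is a real vector space with a totally antisymmetric trilinear bracket for which every operator $D(a,b)=[a,b,\cdot\,]$ is a derivation:
$$[a,b,[c,d,e]]=[[a,b,c],d,e]+[c,[a,b,d],e]+[c,d,[a,b,e]].\tag{1.1}$$
Equation (1.1) is the fundamental identity. Given an inner product for which the $D(a,b)$ are antisymmetric, the bosonic Lagrangian is
$$\mathcal L=-\tfrac12(\mathcal D_\mu X^I,\mathcal D^\mu X^I)-\tfrac1{12}\big|[X^I,X^J,X^K]\big|^2+\tfrac12\epsilon^{\mu\nu\lambda}\kappa\big(\mathcal A_\mu,\partial_\nu\mathcal A_\lambda+\tfrac13[\mathcal A_\nu,\mathcal A_\lambda]\big).\tag{1.2}$$
Here $I=1,\dots,8$, $\mu=0,1,2$ and $\mathcal D_\mu=\partial_\mu+\mathcal A_\mu$. The gauge field is a combination of operators $D(a,b)$, and $\kappa(D(a,b),D(c,d))=([a,b,c],d)$.

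A finite-dimensional Lie 3-algebra with positive invariant metric is an orthogonal sum of an abelian algebra and copies of the four-dimensional algebra $A_4$, whose structure constants are a multiple of $\epsilon_{abcd}$ [4]. Infinite-dimensional algebras can do more, because they can add dimensions to the worldvolume. Ho and Matsuo obtained the M5-brane from the Nambu-Poisson bracket in three variables [5]. They explained the absence of other branes by the decomposability of Nambu-Poisson tensors [6]. That argument covers only first-order brackets of scalar functions.

Huang asked whether the KK6 can be reached in a similar way [7]. The KK6 carries a seven-dimensional vector multiplet with three scalars. Its fourth transverse direction, the Taub-NUT circle, is an isometry and has no scalar [8]. Huang proposed brackets on a five-dimensional internal space, which in general obey (1.1) only up to a total derivative. He then reduced along one M2 direction and suggested an identification of the U(1) field at quadratic order.

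Another source of extra dimensions is provided by the Lorentzian 3-algebras [9]. Ho, Matsuo and Shiba used their infinite-dimensional versions to obtain D$p$-branes on tori [10]. They wrote down the general constraints following from (1.1) and gave families of solutions, but left open whether there are others. The finite-dimensional case was settled by de Medeiros, Figueroa-O'Farrill, Méndez-Escobar and Ritter [11]. Chu classified the Cartan-Weyl 3-algebras, which have one-dimensional root spaces and lead to finite root systems [12]. Neither classification includes Kaluza-Klein towers. In infinite dimensions it is known that the Nambu bracket is rigid under formal deformations [13]. The simple linearly compact algebras have also been classified [14], but that result concerns formal power series and involves no metric.

Here we solve the constraints for all toroidal backgrounds. This answers Huang's question for arbitrary brackets, and shows that the constructions of [5] and [10], together with $A_4$, exhaust such backgrounds. We keep (1.1) exact, since it is what makes the gauge transformations preserve the bracket.

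In section 2 we prove a bound on the number of directions which a 3-bracket can involve (Theorem 1) and the classification (Theorem 2). In section 3 we identify the KK6 fields in the one case that remains.

## 2 Brane Worldvolume from Lie 3-Algebras

**Two examples.** The known constructions have the form $X^I=x^I+\phi^I$. The fluctuation $\phi^I$ has positive norm, while the background $x^I$ need not be normalizable.

For the M5-brane, $\phi^I$ is a function on $T^3$, the bracket is the Jacobian, and $x^1,x^2,x^3$ are the coordinates.

For D-branes, $\phi^I$ lies in a Lie algebra with positive invariant metric and commuting antisymmetric derivations $\partial_i$. The only nonzero brackets are
$$[x^8,d,e]=[d,e],\qquad [x^8,x^i,e]=\partial_ie.\tag{2.1}$$
This is the algebra of [10] after its null central generators have been factored out.

In both cases the internal derivatives are the operators $[x^I,x^J,\cdot\,]$, so an internal momentum is a two-form. This suggests the following definitions.

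**Definitions.** Let $L$ be a real Lie 3-algebra. Let $V\subset L$ be an ideal with a positive inner product for which all $D(a,b)$, $a,b\in L$, are antisymmetric. A *background* is a linear map $\alpha\mapsto x_\alpha$ from a finite-dimensional space $E$ to $L$. In BLG theory $E=\mathbb R^8$. We may assume that $V$ and $x(E)$ generate $L$. Put
$$P(\alpha,\beta)=D(x_\alpha,x_\beta)|_V .$$

The background is **flat** if these operators are simultaneously diagonalizable on the complexification of $V$:
$$V_{\mathbb C}=\bigoplus_{k\in\Lambda^2E^*}V_k,\qquad P(\alpha,\beta)=i\,k(\alpha,\beta)\ \text{ on }V_k .$$
Elements of $V_k$ are *modes of momentum* $k$, and elements of $V_0$ are *zero modes*. The number of extra dimensions is the dimension of the span of the momenta.

A flat background is **toroidal** if every $V_k$ is finite dimensional and the momenta lie in a discrete subgroup of $\Lambda^2E^*$.

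We extend the inner product bilinearly. It pairs $V_k$ with $V_{-k}=\overline{V_k}$, and $|e|^2=(e,\bar e)$ is positive for $e\neq0$. Adjoints refer to the Hermitian product $(e,\bar f)$. An *ideal* will mean an ideal of $L$ contained in $V$. It is *simple* if it is nonzero and contains no smaller nonzero ideal. Finally, we write
$$\{d,e\}(\alpha)=[x_\alpha,d,e],\qquad C(d,e,f)=(\{d,e\},f),\qquad Q(c,d,e,f)=([c,d,e],f).$$
Thus $\{d,e\}\in E^*\otimes V_{\mathbb C}$. Both $C$ and $Q$ are totally antisymmetric.

### 2.1 Consequences of the fundamental identity

We use two standard rewritings of (1.1):
$$[D(a,b),D(c,d)]=D([a,b,c],d)+D(c,[a,b,d]),\tag{2.2}$$
$$D([a,b,c],d)=D(b,c)D(a,d)+D(c,a)D(b,d)+D(a,b)D(c,d).\tag{2.3}$$
By (2.3), a subspace of $V$ is an ideal as soon as it is invariant under the $D(a,b)$ with $a,b\in x(E)+V$.

Put $a=x_\alpha$, $b=x_\beta$ in (2.3) and apply it to $e$. For $c\in L$, $d\in V_l$ and $e\in V_m$ this gives
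$$i(l+m)(\alpha,\beta)\,[c,d,e]=[x_\alpha,c,[x_\beta,d,e]]-[x_\beta,c,[x_\alpha,d,e]].\tag{2.4}$$

If $k\ne0$ and $k\wedge k=0$, the set $\Pi_k=\{v\in E^*:v\wedge k=0\}$ is a plane which determines $k$ up to scale. We put $\Pi_0=E^*$. The identities in the next lemma are the momentum-space form of constraints which appear in components in [10,12].

**Lemma 1.** *In a flat background every momentum satisfies $k\wedge k=0$. Each $z=[x_\alpha,x_\beta,x_\gamma]$ satisfies $[z,x(E)+V,V]=0$, and brackets of modes conserve momentum. For $d\in V_k$ and $e\in V_l$,*
$$\{d,e\}\in(\Pi_k\cap\Pi_l\cap\Pi_{k+l})\otimes V_{k+l}.\tag{2.5}$$
*For modes $e_j$ whose momenta $k_j$ add up to zero,*
$$i(k_1+k_2)\,Q(e_1,e_2,e_3,e_4)=\big(\{e_1,e_2\}\wedge\{e_3,e_4\}\big),\tag{2.6}$$
*where the right side combines the wedge product on $E^*$ with the inner product on $V$.*

*Proof:* By (2.3), the restriction of $D([x_\alpha,x_\beta,x_\gamma],x_\delta)$ to $V$ is
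$$G=P(\beta,\gamma)P(\alpha,\delta)+P(\gamma,\alpha)P(\beta,\delta)+P(\alpha,\beta)P(\gamma,\delta).$$
The $P$'s commute, so $G$ is totally antisymmetric in its four labels. Then (2.2) reads $0=2G$. This proves $k\wedge k=0$ and $[z,x(E),V]=0$.

Taking $c=z$ in (2.4), we get $[z,d,e]=0$ unless the momenta of $d$ and $e$ add up to zero. The form $([z,d,e],f)$ is totally antisymmetric, so it vanishes unless all three arguments are zero modes. In particular $[z,V_0,V_0]\subset V_0$. For zero modes $d,e$ we also have $[z,d,e]=P(\alpha,\beta)[x_\gamma,d,e]$, which has no component in $V_0$. Hence $[z,V,V]=0$. Momentum conservation follows because $P(\alpha,\beta)$ is a derivation.

Now (2.3), with $a,b,c$ in $x(E)$, gives $(k+l)\wedge\{d,e\}=0$. By the antisymmetry of $C$, the same holds with $k$ or $l$ in place of $k+l$. This is (2.5). Finally, (2.6) is (2.4) for $(c,d,e)=(e_3,e_1,e_2)$, paired with $e_4$. ∎

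If $k$ and $l$ are linearly independent, their planes meet in at most a line. A nonzero $\{d,e\}$ then has the form $u\otimes g$, where $u$ spans $\Pi_k\cap\Pi_l$. We call $g$ a *product with direction $u$*. Any two independent elements of the span of $k$ and $l$ have planes which meet in the same line $\mathbb Ru$.

**Lemma 2.** *The following hold in a flat background.*

*(i) If $g\in V_p$ is a product with direction $u$, and $h$ is a mode with momentum in $\mathbb Rp$, then $\{g,h\}\in u\otimes V_{\mathbb C}$.*

*(ii) The bracket of three modes vanishes if their momenta span a two-dimensional space.*

*(iii) If $g\in V_p$ is a product and $h,h'$ are modes with momenta in $\mathbb Rp$, then $[g,h,h']=0$.*

*Proof:* Write $\{d,e\}=u\otimes g$, with independent momenta $k,l$ and $p=k+l$. Choose $\beta$ with $u(\beta)=1$, so that $g=[x_\beta,d,e]$. For modes $h,h'$ of momenta $q,q'$ with $p+q+q'=0$, equation (2.6) gives
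$$i\,p\,Q(d,e,h,h')=u\wedge C(g,h,h').\tag{2.7}$$

(i) We must show that $u\wedge C(g,h,h')=0$ when $q,q'\in\mathbb Rp$. Suppose first that both are nonzero. Then $\{d,h\}$ and $\{e,h'\}$ both point along $u$, and $k+q\neq0$. So (2.6) gives $Q(d,h,e,h')=0$, and (2.7) gives the claim.

If $q$ or $q'$ is zero, it suffices by antisymmetry to show that $\{g,h\}(\alpha)=0$ for $h\in V_{-p}$ and $\alpha\in\ker u$. Put
$$w=[x_\alpha,\bar g,\bar h]\in V_0,\qquad \delta=D(x_\alpha,w).$$
For $f\in V_k$ and $f'\in V_{-k}$, consider the tensor
$$\Theta(\gamma,\gamma')=\big(\{\bar g,\bar h\}(\gamma),\{f,f'\}(\gamma')\big).$$
It lies in $\Pi_p\otimes\Pi_k$ by (2.5), and it is symmetric by (2.6). It is therefore a multiple of $u\otimes u$, so $(\delta f,f')=\Theta(\alpha,\alpha)=0$. Thus $\delta$ vanishes on $V_k$, and in the same way on $V_l$. Also $\delta x_\beta=-P(\alpha,\beta)w=0$. Since $\delta$ is a derivation, $\delta g=0$. Hence $|w|^2=(\delta g,h)=0$, as required.

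(ii) Take four modes whose momenta add up to zero and span a two-dimensional space. Two of them, say $d$ and $e$, have independent momenta. Call the others $h,h'$. If $\{d,e\}=0$, then $Q=0$ by (2.6). Otherwise use (2.7). If $q,q'$ are independent, then $\{h,h'\}$ points along $u$. If they are dependent, they lie in $\mathbb Rp$ and (i) applies. In both cases $Q=0$.

(iii) In a nonzero $Q(g,h,h',h'')$, one of the last three modes has nonzero momentum. By antisymmetry we may take it to be $h$. By (1.1),
$$[h,h',g]=[[h,h',x_\beta],d,e]+[x_\beta,[h,h',d],e]+[x_\beta,d,[h,h',e]].$$
Each term contains a bracket of three modes whose momenta span the same space as $k$ and $l$. All three terms vanish by (ii). ∎

### 2.2 Theorem 1

**Theorem 1: A 3-bracket involves at most three directions.** *In a flat background, let $c,d,e$ be modes with $[c,d,e]\ne0$. Then their momenta either lie on one line, or form a basis of $\Lambda^2S$ for some three-dimensional subspace $S\subset E^*$.*

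*For given $S$, let $N(S)$ be the span of all brackets of the second kind. It is the complexification of an ideal and contains no nonzero element of $V_0$. Moreover $[N(S),h,x(E)+V]=0$ for every mode $h$ whose momentum is outside $\Lambda^2S$.*

No assumption on multiplicities or discreteness is made here.

*Proof:* By Lemma 2(ii) we need only consider independent momenta $k,l,m$. Choose a mode $f$ with $Q(c,d,e,f)\neq0$. By (2.6), the three elements $\{c,d\}$, $\{d,e\}$, $\{e,c\}$ are nonzero. So the planes $\Pi_k,\Pi_l,\Pi_m$ meet pairwise in lines. If they shared a line, then $\{c,d\}$ and $\{e,f\}$ would both point along it, and (2.6) would give $Q=0$. The three lines are therefore distinct, and they span a three-dimensional space $S$ containing all three planes. This proves the first statement.

Choose a basis $s^1,s^2,s^3$ of $S$, and use the basis $s^2\wedge s^3,\ s^3\wedge s^1,\ s^1\wedge s^2$ of $\Lambda^2S$. Both spaces become $\mathbb R^3$ and the wedge product becomes the cross product. For independent $k,l\in\Lambda^2S$, the line $\Pi_k\cap\Pi_l$ is spanned by $k\times l$. For modes with such momenta, define $c\circ d$ by
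$$\{c,d\}=-(k\times l)\otimes(c\circ d).\tag{2.8}$$
This partially defined product is commutative and compatible with complex conjugation. The form $(c\circ d,f)$ is totally symmetric.

For $k+l+m+n=0$ we have $(k\times l)\times(m\times n)=\det(k,l,m)\,(k+l)$. So, for independent $k,l,m\in\Lambda^2S$, equation (2.6) becomes
$$[c,d,e]=-i\det(k,l,m)\,(c\circ d)\circ e.\tag{2.9}$$
The antisymmetry of the bracket now gives
$$(c\circ d)\circ e=(d\circ e)\circ c=(e\circ c)\circ d\qquad(k,l,m\text{ independent}).\tag{2.10}$$

The elements (2.10) span $N(S)$. Their momentum $p=k+l+m$ is nonzero. Each is a product in three ways, with the pairwise non-parallel directions $p\times m$, $p\times k$ and $p\times l$. Let $g\neq0$ be such an element and let $h\in V_q$.

If $q\in\mathbb Rp$, then Lemma 2(i), applied with two different directions, gives $\{g,h\}=0$.

Suppose that $q\notin\mathbb Rp$ and $\{g,h\}\ne0$. Choose a factorization $g=g_1\circ g_2$ whose direction differs from that of $\{g,h\}$. Then (2.7) gives $[g_1,g_2,h]\ne0$. By the first statement, these three momenta form a basis of some $\Lambda^2S'$. The planes of $g_1$ and $g_2$ span $S$, so $S'=S$. Thus $q\in\Lambda^2S$, and $g\circ h\in N(S)$ by (2.9).

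Finally, suppose $[g,h,h']\ne0$ for modes $h,h'$. Their momenta and $p$ are independent by Lemma 2(ii) and (iii). Hence $\{g,h\}\neq0$ by (2.6), and so $q\in\Lambda^2S$. Since $\Pi_p+\Pi_q=S$, the bracket lies in $N(S)$.

The space $N(S)$ is also invariant under $P$ and under conjugation, which completes the proof. ∎

The proof shows that (2.8) and (2.9) hold for all modes of $N(S)$, if their right sides are read as zero when the momenta are dependent.

*Application 1: Five-dimensional Nambu brackets.* Take a constant trivector $\pi$ on $T^5$, with the coordinates $y$ as background. The momentum of $e^{iq\cdot y}$ is $\pi(\cdot,\cdot,q)$.

The bracket in eq. (2.13) of [7] is obtained by fixing two linear functions in the five-dimensional Jacobian. Its trivector is decomposable, so its momenta span only three dimensions. The two fixed functions are never differentiated, and they label a family of decoupled M5-branes.

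Every non-decomposable trivector in five dimensions has the form $\partial_1\wedge(\partial_2\wedge\partial_3+\partial_4\wedge\partial_5)$ in a suitable basis. Then $k\wedge k\ne0$ for generic $q$, and (1.1) fails, in agreement with [6].

Theorem 1 shows that higher derivatives, nonlocal terms and matrix indices cannot repair this. Whenever a bracket involves two independent momenta, its value lies in an ideal with only three extra dimensions.

### 2.3 Theorem 2

**Theorem 2: Classification of toroidal backgrounds.** *In a toroidal background, $V$ is an orthogonal direct sum of simple ideals. Any bracket with entries from two different summands vanishes. Each summand $I$ is of one of the following types.*

***Type Y.*** *$[I,I,I]=0$. There are a nonzero $u\in E^*$, a Lie bracket on $I$ preserving the metric, and commuting antisymmetric derivations $\partial_\alpha$, linear in $\alpha$, such that on $I$*
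$$[x_\alpha,d,e]=u(\alpha)[d,e],\qquad P(\alpha,\beta)=u(\alpha)\partial_\beta-u(\beta)\partial_\alpha .\tag{2.11}$$

***Type N.*** *$I$ is the space of real trigonometric polynomials with mean zero on a flat torus $T^3$. The bracket is the Jacobian, the metric is a multiple of the $L^2$ metric, and the $x_\alpha$ act as linear functions of the coordinates.*

***Type A.*** *$I\cong A_4$. Its momenta lie on one line, and it contains a zero mode.*

All three types occur, by the two examples above and by taking $x=0$ in $A_4$. For each $\alpha$, the identity (1.1) makes $[x_\alpha,\cdot,\cdot]$ a Lie bracket on $V$. We denote its adjoint action by $\operatorname{ad}$, so that $(\operatorname{ad}d)^*=-\operatorname{ad}\bar d$. We need one more lemma.

**Lemma 3.** *Suppose that all momenta of a flat background are integer multiples of one two-form, and that $\{V_0,V\}=0$. Then $\{V,V\}=0$.*

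*Proof:* Label the momenta by integers and fix $\alpha$. The antisymmetry of $C$ gives $[V_s,V_{-s}]=0$. Hence $\operatorname{ad}d$ is normal for every mode $d$, and $|[d,f]|=|[\bar d,f]|$.

If the Lie bracket is nonzero, we can therefore choose $d\in V_s$ and $f\in V_t$ with $[d,f]\ne0$, $0<s\le t$, and $s+t$ minimal. Then $f'=[\bar d,f]$ is a nonzero element of $V_{t-s}$, and $([d,f'],\bar f)=-|f'|^2\neq0$. If $t=s$, this contradicts $\{V_0,V\}=0$. If $t>s$, it contradicts minimality. ∎

*Proof of Theorem 2:*

**Step 1. Reduction to a simple ideal.** An ideal is invariant under $P$, so its complexification is the sum of its momentum components. These are finite dimensional, so the orthogonal complement of an ideal is a complementary ideal. Thus $V$ is completely reducible and is an orthogonal sum of simple ideals. A bracket with entries from two of them lies in their intersection and vanishes. From now on we assume that $V$ is simple.

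**Step 2. The case $[V,V,V]=0$.** Put $R_\alpha(c)=D(x_\alpha,c)|_V$. By (2.4),
$$R_\alpha(c)R_\beta(d)=R_\beta(c)R_\alpha(d)\qquad\text{for all }\alpha,\beta,c,d.\tag{2.12}$$
If all these operators vanish, simplicity leaves only one pair of momenta $\pm k$. Then (2.11) holds with the zero Lie bracket and any nonzero $u\in\Pi_k$.

Otherwise fix $\alpha$ with $R_\alpha\ne0$. By (2.12) the elements $R_\alpha(d)e$ span an ideal, so they span $V$. Also by (2.12),
$$(R_\beta(d)e,R_\alpha(c)f)=(R_\alpha(d)e,R_\beta(c)f).$$
Hence $t_\beta R_\alpha(d)e=R_\beta(d)e$ defines a symmetric operator $t_\beta$ on $V$, which preserves momentum. It commutes with every $R_\gamma(c)$, because
$$t_\beta R_\gamma(c)R_\alpha(d)e=R_\beta(c)R_\gamma(d)e=R_\gamma(c)R_\beta(d)e=R_\gamma(c)\,t_\beta R_\alpha(d)e .$$

The $V_k$ are finite dimensional, so $t_\beta$ has a real eigenvalue $u(\beta)$. The eigenspace is an ideal and hence is all of $V$. This gives the first equation of (2.11), with $u(\alpha)=1$. Since $V$ is spanned by the $R_\alpha(d)e$, equation (2.5) gives $u\wedge k=0$ for every momentum. The second equation follows with $\partial_\beta=P(\alpha,\beta)$. So $V$ is of type Y.

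**Step 3. The case $V_{\mathbb C}=N(S)$.** We extend $\circ$ to a commutative associative algebra and then identify that algebra. We write the product as juxtaposition.

(a) *The relation $c(df)=d(cf)$ holds whenever its four products are defined.*

Let the momenta of $c,d,f$ be $k,l,m$. If they are independent, this is (2.10). Otherwise they span a two-dimensional space $\Lambda$. Each element (2.10) of momentum $m$ has a factorization with both momenta outside $\Lambda$, since one of its three constituent momenta is outside $\Lambda$. So we may assume $f=f_1f_2$ with $m_1,m_2\notin\Lambda$. Then
$$c(d(f_1f_2))=c((df_1)f_2)=(df_1)(cf_2)=d(f_1(cf_2))=d(c(f_1f_2)).$$
The four equalities use (2.10) for the triples
$$(l,m_1,m_2),\quad(k,l+m_1,m_2),\quad(l,m_1,k+m_2),\quad(k,m_1,m_2).$$
Each triple is independent. Indeed, its span contains a vector outside $\Lambda$, and also one of the independent pairs $(l,m)$, $(k,l+m)$, $(l,k+m)$, $(k,m)$ in $\Lambda$.

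(b) *Multiplication operators.*

Consider families of linear maps $V_m\to V_{m+k}$, with $k$ fixed, given for all $m\in\Lambda^2S$ outside finitely many affine lines. Identify two families if they agree outside finitely many affine lines. Under composition, their classes span an associative algebra graded by $k$. A mode $c$ defines such a class $M_c:f\mapsto cf$. By (a) and commutativity,
$$M_cM_d=M_dM_c,\qquad M_cM_d=M_{cd}\ \text{ if the momenta of }c,d\text{ are independent}.\tag{2.13}$$
Let $\mathcal O$ be the commutative algebra generated by the $M_c$.

(c) *The map $f\mapsto M_f$ is injective.*

Let $0\ne f\in V_p$. Some element (2.10) has nonzero inner product with $f$. Hence there are modes $c,d$ with $(cd)f\ne0$ and with $k,l,p$ independent.

On the sum of the $V_n$ with $n\in p+\mathbb Zk+\mathbb Zl$, the multiplications by $c,d,\bar c,\bar d$ are everywhere defined, and they commute by (a). Multiplication by $\bar c$ is adjoint to multiplication by $c$, and similarly for $d$. For a normal operator $T$, $Tv\ne0$ implies $T^2v\ne0$. Thus multiplying $f$ by $c$ a total of $s$ times and by $d$ a total of $t$ times gives a nonzero result for all $s,t\ge1$.

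By (2.10) this result equals $w_{st}f$. Here $w_{st}\in V_{sk+tl}$ is obtained from $cd$ by multiplying $s-1$ times by $c$ and then $t-1$ times by $d$. Finitely many lines cannot cover the points $sk+tl$, so $M_f\ne0$.

(d) *For $p\ne0$ we have $\mathcal O_p=M(V_p)$, and $\mathcal O_0$ is spanned by products of two $M$'s.*

Let $e,f$ have momenta $k,l$ with $k+l\ne0$. If $k,l$ are independent, (2.13) shows that $M_eM_f\in M(V_{k+l})$. If they are parallel, write $f$ as a sum of products $f_1f_2$. The momenta of $f_1,f_2$ lie outside $\mathbb Rl$, so $M_eM_{f_1}M_{f_2}=M_{(ef_1)f_2}$, with the same conclusion. Among any three nonzero momenta there are two with nonzero sum. So longer products can be shortened, and the claim follows.

(e) *Each momentum occurs once.*

By (c) and (d) we may identify $V_{\mathbb C}$ with $\bigoplus_{p\ne0}\mathcal O_p$. Then $\mathcal O_0$ acts on $V_{\mathbb C}$ by multiplication. By (2.8) and (2.9), this action commutes with all $D(a,b)$, $a,b\in x(E)+V$.

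Let $0\ne e\in V_k$. On $V_l$ with $l\notin\mathbb Rk$, the element $M_{\bar e}M_e$ acts as the non-negative operator $f\mapsto\bar e(ef)$. By (c) it has an eigenvalue $\lambda>0$ for some $l$. Its eigenspace in $V_{\mathbb C}$ is invariant under conjugation and under the $D(a,b)$, so it is the whole space. Hence $M_{\bar e}M_e=\lambda\cdot1$.

By polarization and (d), $\mathcal O_0=\mathbb C\cdot1$. For any $f\in V_k$ we then have $\lambda M_f=(M_{\bar e}M_f)M_e\in\mathbb CM_e$. So $\dim V_k=1$.

Every nonzero homogeneous element of $\mathcal O$ is now invertible. The momenta together with $0$ therefore form a group $\Gamma$. It is discrete and spans $\Lambda^2S$, so it is a lattice of rank three. Choose modes $e$ with $M_eM_{\bar e}=1$ for the three elements of a basis of $\Gamma$. Their monomials give a basis $e_k$ of $\mathcal O$ with
$$e_ke_l=e_{k+l},\qquad \bar e_k=e_{-k}.$$
For independent $k,l$, the symmetry of $(cd,f)$ gives $(e_k,e_{-k})=(e_le_{k-l},e_{-k})=(e_l,e_{-l})$. So all the $e_k$ with $k\neq0$ have the same norm.

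Identify $e_k$ with $e^{ik\cdot y}$. Then (2.8), (2.9) and the definition of momentum are exactly the Jacobian brackets, with $x_\alpha=\sum_js^j(\alpha)\,y^j$. So $V$ is of type N.

**Step 4. In the remaining case all momenta lie on one line.** Now $[V,V,V]\ne0$ and $V_{\mathbb C}$ is not an $N(S)$. This step uses only these two facts, flatness and simplicity.

The center $\{v\in V:[v,V,V]=0\}$ is an ideal, so it is zero. Every $N(S)$ is zero too, so brackets of three modes with independent momenta vanish. By Lemma 2(ii) and (iii), every product is then central. Hence there are no nonzero products. With (2.6), this gives
$$[V_k,V_l,x(E)+V]=0\qquad\text{for independent }k,l.\tag{2.14}$$

Let $\mathfrak g$ be the complex span of the operators $D(a,b)$ on $V_{\mathbb C}$, with $a,b\in x(E)+V$. By (2.2) and Lemma 1, it is a Lie algebra graded by momentum. Suppose that a line $\ell$ through the origin contains a nonzero momentum, and put
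$$J=\sum_{0\ne k\in\ell}\big(V_k+\mathfrak g_{-k}V_k\big).$$
We check that $\delta J\subset J$ for $\delta\in\mathfrak g_q$. For $0\neq q\in\ell$ this holds by definition. For the other $q$, use
$$\delta\delta'v=[\delta,\delta']v+\delta'\delta v,\qquad \delta'\in\mathfrak g_{-k},\ v\in V_k .$$
If $q=0$, both terms lie in $J$. If $q\notin\ell$, then $\mathfrak g_q$ and $\mathfrak g_{q-k}$ annihilate $V_k$ by (2.14), so $\delta J=0$. The space $J$ is also invariant under conjugation. Hence $J=V_{\mathbb C}$, and all momenta lie in $\ell$.

**Step 5. In the remaining case $V\cong A_4$.** We show that $V$ is finite dimensional and contains a zero mode. This is clear if $V_{\mathbb C}=V_0$. Otherwise, by discreteness, the momenta are integer multiples $t$ of one two-form, and we label them by $t$.

Let $z\neq0$ be a real zero mode. The operators $D(x_\alpha,z)$ preserve each $V_t$, are antisymmetric, and commute with each other by (2.2). Adding $z$ as one more background field therefore gives another flat background, with the same ideals. The element $z$ is a zero mode of this background too, so Step 4 applies to it. Its momenta lie on one line, which means that
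$$[x_\alpha,z,e]=i\,t\,\nu(\alpha,z)\,e\qquad(e\in V_t)\tag{2.15}$$
for a real bilinear function $\nu$.

Suppose that $\nu=0$, which includes the case $V_0=0$. Then $\{V,V\}=0$ by Lemma 3. If four momenta add up to zero and $k_1\ne0$, one of the sums $k_1+k_j$ with $j=2,3,4$ is nonzero, since these three sums add up to $2k_1$. So (2.6) makes every mode of nonzero momentum central. This is a contradiction.

We can therefore fix $\alpha$ such that $\nu(\alpha,z)=(z_0,z)$ for a real zero mode $z_0\ne0$. Let $0\ne e\in V_t$ with $t\ne0$. In the Lie algebra $[x_\alpha,\cdot,\cdot]$, equation (2.15) and invariance of the metric give $[e,\bar e]=it|e|^2z_0$. So $T=\operatorname{ad}e$ satisfies
$$TT^*-T^*T=\rho\,ts\quad\text{on }V_s,\qquad \rho=|e|^2|z_0|^2>0 .$$
These are the relations of a unitary $su(2)$ action, in which $V_s$ has weight $2s/t$.

If $f\in V_s$ and $T^*Tf=\lambda f$, then $T^*T$ acts on $T^nf$ by $\lambda-\rho t\sum_{j=1}^n(s+jt)$. This is negative for large $n$, so $T^nf=0$ eventually. The same argument applies to $T^*$. Thus $V_s$ lies in a finite-dimensional $su(2)$ representation, and $2s/t\in\mathbb Z$.

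Exchanging $s$ and $t$ shows that $|s|\le2|t|$ for all nonzero momenta $s,t$. Hence there are finitely many momenta, and $V$ is finite dimensional.

The center of $V$ is zero, so by [4] it is a sum of copies of $A_4$. Each copy equals its own triple bracket, and so is invariant under all derivations of $V$. By simplicity there is only one copy. ∎

*Application 2: Uniqueness of the M5-brane.* Suppose that a simple toroidal sector has a nonzero 3-bracket and more than one extra dimension. Then it is the Nambu-Poisson algebra of $T^3$, and each momentum occurs once. Toroidal backgrounds therefore admit neither a non-abelian M5-brane nor a Moyal-type Nambu bracket. This statement covers all solutions, whereas [13] concerns deformations of the known one.

*Application 3: Four or more extra dimensions.* Suppose that the nonzero momenta of a toroidal background are exactly the nonzero points of a lattice $\Gamma$ of rank $r\ge4$, as they are for fields on $T^r$. We claim the following.

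*There is a unique line $\mathbb Ru\subset E^*$ with $\Gamma\subset u\wedge E^*$. In BLG theory this gives $r\le7$. Apart from finitely many decoupled simple ideals, each with momenta on one line, all of $V$ satisfies $[V,V,V]=0$ and (2.11) with this $u$.*

To prove this, apply $k\wedge k=0$ to $k$, $l$ and $k+l$. It gives $k\wedge l=0$ on $\Gamma$, so the planes of a basis of $\Gamma$ meet pairwise in lines. Such planes either share a line or lie in one three-dimensional space $S$. The second possibility is excluded because $\dim\Lambda^2S=3<r$. This gives $u$.

No $\Lambda^2S$ is contained in $u\wedge E^*$, so type N does not occur. A summand of type Y with two independent momenta has direction $\Pi_k\cap\Pi_l=\mathbb Ru$. A summand of type Y with zero Lie bracket can be assigned the direction $u$.

Every other summand has its momenta on one line and contains a zero mode, by Theorem 2 for type A and by Lemma 3 for type Y. There are finitely many of these, because $V_0$ is finite dimensional.

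## 3 Gauge Field on KK6 from BLG

By Application 3, a KK6 must be of type Y with $r=4$. We now evaluate (1.2) on a general sector satisfying $[V,V,V]=0$ and (2.11). The calculation is that of [9,10] and uses the Higgs mechanism of Mukhi and Papageorgakis [15]. We include it to identify the fields. What is new is that no other case has to be considered.

### 3.1 Gauge Field from the Scalar Potential

• Choose an orthonormal frame of $\mathbb R^8$ with $u$ along the eighth axis, and absorb the length of $u$ into the Lie bracket and the derivations. Then (2.11) takes the form (2.1), with $i=1,\dots,7$. Write $X^I=x^I+\phi^I$ and $A_i=\phi^i$.

• We subtract the background flux $[x^I,x^J,x^K]$ from the bracket in the potential. For a constant flux, as in [5,7], this changes only the vacuum energy. The only component which remains is
$$[X^8,X^i,X^j]-[x^8,x^i,x^j]=\partial_iA_j-\partial_jA_i+[A_i,A_j]\equiv F_{ij}.\tag{3.1}$$
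The potential term is therefore $-\frac14(F_{ij},F_{ij})$. It does not contain $\phi^8$.

### 3.2 Gauge Field from the Chern-Simons Term

• The gauge field is a sum of operators $D(a,v)$ with $a\in x(E)+V$ and $v\in V$. Their pairing is $\kappa(\mathcal A,D(a,v))=(\mathcal Aa,v)$. By (2.1), each such operator is described by two elements $A,B\in V$:
$$\mathcal Ax^i=-\partial_iA,\qquad \mathcal Ax^8=B,\qquad \mathcal Av=[A,v].\tag{3.2}$$
The operator $D(x^8,A)$ supplies $A$. The operators $D(x^i,b)$ and $D(e,f)$ contribute $\partial_ib$ and $[e,f]$ to $B$.

• Zero modes which are central in the Lie algebra give free decoupled M2 multiplets, and we set them aside. Their orthogonal complement is $\sum_i\partial_iV+[V,V]$. On this complement $A$ and $B$ are arbitrary and are determined by $\mathcal A$.

• From (3.2),
$$[\mathcal A,\mathcal A']=\big([A,A'],\ [A,B']-[A',B]\big),\qquad \kappa(\mathcal A,\mathcal A')=(A,B')+(B,A').$$
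Up to a total derivative, the Chern-Simons term is then
$$\tfrac12\epsilon^{\mu\nu\lambda}(B_\mu,F_{\nu\lambda}),\qquad F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu].\tag{3.3}$$

### 3.3 Gauge Field from the Scalar Kinetic Term

• Equation (3.2) gives
$$\mathcal D_\mu X^i=\partial_\mu A_i-\partial_iA_\mu+[A_\mu,A_i]\equiv F_{\mu i},\qquad \mathcal D_\mu X^8=\partial_\mu\phi^8+[A_\mu,\phi^8]+B_\mu\equiv B'_\mu .\tag{3.4}$$
The kinetic term is $-\frac12(F_{\mu i},F^{\mu i})-\frac12(B'_\mu,B'^\mu)$.

### 3.4 Gauge Field and Isometry of KK6

• Replace $B_\mu$ by $B'_\mu$ in (3.3). By the Bianchi identity the difference is a total derivative, so $\phi^8$ disappears from the action.

• The field $B'_\mu$ is auxiliary, with $B'^\mu=\frac12\epsilon^{\mu\nu\lambda}F_{\nu\lambda}$. In signature $(-++)$, eliminating it gives $-\frac14(F_{\mu\nu},F^{\mu\nu})$.

• For $r=4$ we can choose the frame so that $\partial_5=\partial_6=\partial_7=0$. Let $M$ run over the three M2 directions and $i=1,\dots,4$. Put $\Phi^a=\phi^{4+a}$ for $a=1,2,3$, and $\nabla_M=\partial_M+[A_M,\cdot\,]$. Collecting all terms, we obtain
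$$\mathcal L=-\tfrac14(F_{MN},F^{MN})-\tfrac12(\nabla_M\Phi^a,\nabla^M\Phi^a)-\tfrac14\big|[\Phi^a,\Phi^b]\big|^2.\tag{3.5}$$
No higher-order terms have been dropped.

• Let $V$ consist of $u(n)$-valued trigonometric polynomials on $T^4$. Then (3.5) is the bosonic part of seven-dimensional super Yang-Mills theory, the low-energy theory of $n$ coincident KK6 monopoles. The case $n=1$ gives the U(1) field sought in [7], with its constant mode described by the free M2 multiplet.

• The eight directions transverse to the M2-branes have split as $4+3+1$. Four become worldvolume directions and three give scalars. The last one, $u$, has no scalar and plays the role of the Taub-NUT isometry. It was not put in by hand: Application 3 produces it as the common line of all the momentum planes. It is transverse to the M2-branes, whereas [7] takes the isometry along them.

## 4 Discussion

We have classified the toroidal backgrounds of BLG theory without any ansatz for the 3-bracket. A nonzero bracket among the fluctuations of a simple sector gives either $A_4$ or one Nambu-Poisson M5-brane. All other simple sectors are Yang-Mills theories. In particular, the KK6 is obtained only through the Lorentzian construction of [10], and the remaining freedom is the choice of a Lie algebra with commuting derivations. That freedom includes noncommutative tori as well as ordinary gauge algebras, and we have not classified it further.

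The results are classical and assume a flat background. Theorem 1 needs nothing more, while Theorem 2 also needs finite multiplicities and discrete momenta. Curved backgrounds, where the operators $P(\alpha,\beta)$ do not commute, are not covered. Neither is the ABJM theory [16], whose bracket is not totally antisymmetric. It would be interesting to know whether the toroidal backgrounds of that theory allow a KK6 with a nonzero bracket among its fluctuations.
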